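\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb{R}}
\def\la{\left\langle}
\def\ra{\right\rangle}
\def\un{\mathbf{1}}
\def\M{\mathcal{M}}

\begin{document}
\title{Beyond the $-7/2$ law in decaying burgulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In decaying Burgers turbulence with smooth random data, the probability density functions (pdf's) of large negative velocity gradients and of large mass densities have the exponent $-7/2$. We prove that this is the first member of a hierarchy. In any dimension we find the pdf of the whole gradient tensor up to constant factors, uniformly as any number of its eigenvalues diverge. The $m$-th eigenvalue has an exact power-law tail with exponent $-1-m(m+4)(m+5)/12$, that is $-7/2$, $-8$, $-15,\dots$ In one dimension we also find the first correction to the $-7/2$ law, which contains a logarithm.
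\end{abstract}
\tableofcontents

\section{Introduction}

We study the limit $\nu\to0$ of the unforced Burgers equation in $d$ dimensions,
\begin{equation}
\partial_t v+(v\cdot\nabla)v=\nu\nabla^2v,\qquad v=-\nabla\psi ,
\end{equation}
with a smooth random initial potential $\psi_0$. In cosmology this is the adhesion model \cite{gs84}. Fix a time $t>0$ and a point $x$. Almost surely there is no shock at $x$, and $\nabla v$ is a symmetric matrix with eigenvalues $\xi_1\le\dots\le\xi_d<1/t$. It is convenient to use the matrix $H$ and its eigenvalues $\lambda_k$, where
\begin{equation}
H=(I-t\nabla v)^{-1},\qquad \lambda_k=\frac1{1-t\xi_k},\qquad 0<\lambda_1\le\dots\le\lambda_d .
\label{defH}
\end{equation}
This is the Jacobian matrix of the Lagrangian map, so a small $\lambda_k$ means strong compression. For unit initial density, the mass density is $\rho=1/\det H$.

\subsection{The $-7/2$ law}

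E, Khanin, Mazel and Sinai \cite{ekms97} predicted a $|\xi|^{-7/2}$ tail for the pdf of negative gradients in the forced one-dimensional problem. Analytical and numerical support came from Refs.~\cite{eve00,b01}. For the decaying problem, Bec and Frisch \cite{bf00} derived the law and its prefactor by expanding around preshocks. Frisch, Bec and Villone \cite{fbv01} then obtained a $\rho^{-7/2}$ law in any dimension from the normal form near ``kurtoparabolic'' points. This work is reviewed by Frisch and Bec \cite[Sections 6 and 7]{fb01} and by Bec and Khanin \cite{bk07}.

These derivations are leading-order expansions around a generic singularity, at which a single direction is strongly compressed. They do not give the statistics of the other eigenvalues. Ref.~\cite{fbv01} also raises the question of a competition with more degenerate singularities, in the sense of Berry \cite{b77}. It reports that quintic-root preshocks are subdominant, without giving the size of their contribution.

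The same exponent occurs in the theory of glasses as the $\omega^4$ law of soft modes \cite{ikp87,gc03}. There one argues that, at a global minimum with small curvature $\lambda$, the cubic Taylor coefficient must be $O(\lambda^{1/2})$. That one-mode argument is the starting point of our Section~\ref{s:tensor}. The Hessian at a global minimum has also been studied in the limit $d\to\infty$ \cite{fld18}. If particles are allowed to cross, the eigenvalue law follows from Doroshkevich's formula \cite{d70}, and the density has a $\rho^{-3}$ tail \cite{kbgn94}.

\subsection{Results}
\label{s:results}

We assume that $\psi_0=G+\zeta$, where $G$ and $\zeta$ are independent homogeneous fields with $C^4$ realizations. The field $G$ is centered Gaussian with spectral measure $\mu$, and it may be arbitrarily weak. The field $\zeta$ may be zero or non-Gaussian; we only ask that its $C^4$ norm on the unit ball have moments of all orders. Finally, one of the following holds:
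\begin{itemize}
\item[(i)] the support of $\mu$ contains a neighborhood of the origin;
\item[(ii)] $G$ and $\zeta$ are $2\pi$-periodic in each coordinate, and the support of $\mu$ contains all $k\in\mathbb Z^d$ with $0<\sum|k_i|\le3$.
\end{itemize}
Constants may depend on $d$, $t$ and the law of $\psi_0$. Pdf's are defined up to null sets, and $\simeq$ means that the ratio tends to one.

\begin{theorem}
\label{t1}
The matrix $H$ has a pdf $P(H)$ on the positive definite matrices. For all $L,p>0$ there are positive constants $c_L$, $C_p$ such that
\begin{equation}
c_L\,\un_{\{\lambda_d\le L\}}\ \le\ P(H)\Big/\prod_{k=1}^d\lambda_k^{\,1+k(k+1)/4}\ \le\ C_p(1+\lambda_d)^{-p}.
\label{tensor}
\end{equation}
\end{theorem}

\begin{theorem}
\label{t2}
For $1\le m\le d$, the pdf of the eigenvalue $\xi_m$ satisfies
\begin{equation}
p_m(\xi)\simeq A_m\,t^{-\alpha_m}|\xi|^{-1-\alpha_m}\quad(\xi\to-\infty),\qquad \alpha_m=\frac{m(m+4)(m+5)}{12}.
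\label{hier}
\end{equation}
The pdf of the density satisfies $p(\rho)\simeq A\rho^{-7/2}$ as $\rho\to\infty$. The constants $A_m$ and $A$, given by \eqref{Am} and \eqref{A}, are positive and finite.
\end{theorem}

In three dimensions, compression along one, two and three directions thus has the pdf exponents $-7/2$, $-8$ and $-15$.

\begin{theorem}
\label{t3}
Let $d=1$. Assume the above with $C^6$ in place of $C^4$, and assume that $\mu$ dominates a positive multiple of Lebesgue measure near $k=0$. Then
\begin{equation}
p(\rho)=A\rho^{-7/2}+\big(B+o(1)\big)\,\rho^{-9/2}\ln\rho\qquad(\rho\to\infty),
\label{logcor}
\end{equation}
with $0<B<\infty$ given by \eqref{B}. Equivalently, for the velocity gradient,
\[
p_1(\xi)=At^{-5/2}|\xi|^{-7/2}+\big(B+o(1)\big)t^{-7/2}|\xi|^{-9/2}\ln|\xi|\qquad(\xi\to-\infty).
\]
\end{theorem}

The case $m=1$ and the $\rho^{-7/2}$ tail are the known laws, which here receive a proof with all degenerate singularities controlled. To our knowledge, the law \eqref{tensor} for $d\ge2$, the exponents for $m\ge2$ and the correction \eqref{logcor} are new.

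\section{Basic tools}

In this section we express $P(H)$ through the probability that a single random function is nonnegative. We then collect three facts about that function.

\subsection{The Lagrangian form of the pdf}

The inviscid limit is given by Hopf's formula \cite{h50,fb01},
\begin{equation}
\psi(x,t)=\max_a\big[\psi_0(a)-|x-a|^2/(2t)\big].
\label{max}
\end{equation}
The local $C^4$ norm of $G$ has all moments, by Fernique's theorem. Summing over unit cubes shows that $\sup_a|\psi_0(a)|/(1+|a|)$ has all moments too. In particular the maximum is attained.

A maximizer satisfies $x=X(a)\equiv a-t\nabla\psi_0(a)$. A point $a$ is \emph{regular} if it is a maximizer for $x=X(a)$. The origin is regular exactly when the function
\begin{equation}
f(a)=\tfrac12|a|^2-t\big[\psi_0(a)-\psi_0(0)-a\cdot\nabla\psi_0(0)\big]
\label{deff}
\end{equation}
is nonnegative on $\R^d$. Its Hessian at the origin is $\nabla X(0)$.

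The function $t\psi+|x|^2/2$ is convex. It is therefore differentiable at almost every $x$, and there the maximizer $a$ is unique. By Sard's theorem, for almost every $x$ we also have $\nabla X(a)>0$. The maximizers for nearby $x$ stay near $a$, so the inverse function theorem applies to $v=(x-a)/t$. It shows that the matrix \eqref{defH}, which we denote here by $H(x)$, equals $\nabla X(a)$.

Let $\Phi\ge0$, and let $\chi\ge0$ have unit integral. The area formula gives
\[
\int\chi(x)\Phi(H(x))\,dx=\int_{a\ {\rm regular}}\chi(X(a))\,\Phi(\nabla X(a))\det\nabla X(a)\,da .
\]
We average and use homogeneity. On the right, $X(a)$ becomes $a+X(0)$ and the integral of $\chi$ over $a$ is one. Hence
\begin{equation}
P(H)=\det H\;q(H),\qquad q(H)\,dH={\rm Prob}\{\nabla^2f(0)\in dH,\ f\ge0\}.
\label{Pq}
\end{equation}
This change of variables is the one used in Ref.~\cite{bf00} for $d=1$. The existence of $q$ follows from \eqref{q} below.

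\subsection{Conditioning on Taylor coefficients}

Let $n=4$, except in Section~\ref{s:log}, where $n=6$. Let $\mathcal E$ be the space of continuous functions $u$ on $\R^d$ which are $C^n$ on the closed unit ball, satisfy $u(0)=0$ and $\nabla u(0)=0$, and are such that $u(a)/|a|^2$ has a limit at infinity. It is a separable Banach space for the norm
\[
\|u\|=\|u\|_{C^n(|a|\le1)}+\sup_{|a|\ge1}|u(a)|/|a|^2 .
\]
The function $f$ belongs to $\mathcal E$, and $\|f\|$ has all moments. Given $\zeta$, it is Gaussian, with a covariance independent of $\zeta$.

We use two standard properties of a Gaussian measure \cite{b98}. Its support is its mean plus the closure of its Cameron--Martin space $\mathcal H$. Translations by elements of $\mathcal H$ preserve its null sets.

Here $\mathcal H$ consists of the functions $h(a)-h(0)-a\cdot\nabla h(0)$, where $h=\int e^{ik\cdot a}\hat h(k)\,\mu(dk)$ is real and $\hat h\in L^2(\mu)$. Call a trigonometric polynomial \emph{admissible} if its nonzero frequencies lie in the support of $\mu$. By concentrating $\hat h$ near these frequencies, we see that any admissible $h$ gives an element of the closure of $\mathcal H$.

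Take $k_0$ small in case (i) and $k_0=1$ in case (ii). Products of at most three factors $\sin(k_0a_i)$ are admissible. So admissible polynomials can have any prescribed Taylor expansion up to third order.

\begin{lemma}
\label{l:cond}
Let $b=(b_j)$ be finitely many continuous linear functionals on $\mathcal E$, and let $h_j\in\mathcal H$ satisfy $b_i(h_j)=\delta_{ij}$. Put $g=f-\sum b_j(f)h_j$. Given $(\zeta,g)$, the vector $b(f)$ has a Gaussian density $w$. Its covariance is deterministic and nondegenerate, and its mean $\beta$ has all moments.
\end{lemma}

\begin{proof}
Given $\zeta$, the pair $(b,g)$ is jointly Gaussian with fixed covariance. So the conditional law of $b$ is Gaussian with deterministic covariance. This covariance is nondegenerate, because translating $b$ at fixed $g$ is a translation of $f$ by an element of $\mathcal H$. Jensen's inequality bounds the moments of $\beta$ by those of $b$.
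\end{proof}

In particular, for each $p$, the density $w$ and its derivatives of order at most two are bounded by ${\rm const}\,(1+|\beta|)^p(1+|b|)^{-p}$.

We apply the lemma to the Hessian $H$ of $f$ at the origin and to its cubic Taylor term $C(a)=\sum_{i\le j\le k}C_{ijk}a_ia_ja_k$. These take all values on the closure of $\mathcal H$, and hence on $\mathcal H$. We can therefore choose $h_H,h_C\in\mathcal H$, linear in $H$ and in $C$, with $h_H=\frac12Ha\cdot a+O(|a|^4)$ and $h_C=C(a)+O(|a|^4)$. Then $g=O(|a|^4)$ and
\begin{equation}
q(H)=\la\int w(H,C)\,\un\{g+h_H+h_C\ge0\}\,dC\ra .
\label{q}
\end{equation}
The brackets denote the average over $(\zeta,g)$. The measure $dC=\prod dC_{ijk}$ is the same in all orthonormal frames.

\subsection{Degenerate regular points}

The next lemma shows that a very flat minimum of $f$ can be the global one.

\begin{lemma}
\label{l:supp}
Fix $\zeta$ and a matrix $H_0\ge0$. The conditional support of $f$ contains a function $f_0=\frac12H_0a\cdot a+O(|a|^4)$ such that
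\[
f_0\ge\tfrac12H_0a\cdot a+|a|^4\quad(|a|\le1),\qquad f_0\ge\tfrac14|a|^2\quad(|a|\ge1).
\]
Under the assumptions of Theorem~\ref{t3}, it also contains a function $f_0=O(a^6)$ with $f_0\ge\frac14\min(a^6,a^2)$.
\end{lemma}

\begin{proof}
Choose an admissible $h$ such that $Y=h-t\zeta$ equals $\frac12(H_0-I)a\cdot a+O(|a|^4)$. Let $\Theta=\sum_i(1-\cos k_0a_i)^2$. In case (i), add to $\Theta$ the same sum with $k_0\sqrt2$ in place of $k_0$. For every $M$, the function $f_0=|a|^2/2+Y+M\Theta$ is in the support.

On the unit ball $\Theta$ is comparable to $|a|^4$, which gives the first inequality for large $M$. The function $|a|^2/4+Y$ is positive for large $|a|$. It is also positive at every zero $a\ne0$ of $\Theta$: there are no such zeros in case (i), and $Y$ vanishes at them in case (ii). By compactness, the second inequality holds for large $M$.

For the last statement, use powers of $\sin k_0a$ up to the fifth to make $a^2/2+Y=O(a^6)$, and use cubes instead of squares in $\Theta$.
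\end{proof}

Borderline cases are excluded by the following version of a theorem of Tsirelson \cite{t75}.

\begin{lemma}
\label{l:atom}
Let $Z$ be a Gaussian element of a separable Banach space. Let $\M$ be continuous, concave, and positive at some point of the support of $Z$. Then ${\rm Prob}\{\M(Z)=0\}=0$.
\end{lemma}

\begin{proof}
For each $u$ in the support, $\M(u+h)>0$ for some $h$ in a fixed countable dense subset of the Cameron--Martin space. For a given $h$, concavity shows that the set $\{u:\M(u)=0<\M(u+h)\}$ meets each line parallel to $h$ at most once. Its translates along $h$ are therefore disjoint. If it had positive measure, so would all these uncountably many translates, which is impossible.
\end{proof}

\section{The pdf of the velocity gradient tensor}
\label{s:tensor}

We now prove Theorem~\ref{t1}. The idea is that, in the eigenframe of $H$, regularity restricts each cubic coefficient to a size fixed by the stiffest of its three directions:
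\begin{equation}
|C_{ijk}|\lesssim\lambda_k^{1/2},\qquad i\le j\le k .
\label{box}
\end{equation}
There are $k(k+1)/2$ coefficients with largest index $k$. So this box has a volume proportional to $\Pi(\lambda)\equiv\prod_k\lambda_k^{k(k+1)/4}$. We show that \eqref{box} is necessary and, with positive probability, sufficient.

\subsection{Upper bound}

Put $N=1+\|g\|+|H|$, and suppose that $f=g+h_H+h_C\ge0$. On the unit ball, $f$ differs from $\frac12Ha\cdot a+C(a)$ by at most $M|a|^4$, where $M={\rm const}\,(N+|C|)\ge|H|$. For a unit vector $e$ and $0<s\le1$, the inequalities $f(\pm se)\ge0$ give
\[
|C(e)|\le\frac{He\cdot e}{2s}+Ms .
\]
The choice $s=(He\cdot e/M)^{1/2}$ yields $|C(e)|\le\frac32(M\,He\cdot e)^{1/2}$. Hence $|C|^2\le{\rm const}\,(N+|C|)N$. It follows that $|C|$ and $M$ are at most ${\rm const}\,N$, and so
\begin{equation}
|C(e)|\le{\rm const}\,(N\,He\cdot e)^{1/2}.
\label{Ce}
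\end{equation}

On the span of the first $k$ eigenvectors we have $He\cdot e\le\lambda_k$. All norms on the cubic forms of that subspace are equivalent. Therefore $|C_{ijk}|\le{\rm const}\,(N\lambda_k)^{1/2}$ for $i\le j\le k$. The set of $C$ which contribute to \eqref{q} thus has volume at most $\Pi(\lambda)$ times a fixed power of $N$. The bound on $w$ and the moments of $\beta$ and $\|g\|$ give
\begin{equation}
q(H)\le C_p(1+\lambda_d)^{-p}\,\Pi(\lambda).
\label{upper}
\end{equation}

\subsection{Lower bound}

Fix $H_0\ge0$. By Lemma~\ref{l:supp}, $f_0-h_{H_0}$ is in the conditional support of $g$. So there is an event of positive probability on which $g+h_{H_0}$ is at least $\frac12H_0a\cdot a+\frac34|a|^4$ on the unit ball and at least $|a|^2/8$ outside it.

On this event, let $|H-H_0|$ and $|C|$ be smaller than a suitable deterministic constant. Then $f\ge0$ outside the ball, while inside it
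\[
f\ge\tfrac12Ha\cdot a+C(a)+\tfrac12|a|^4 .
\]
Suppose that $|C_{ijk}|\le\delta\lambda_k^{1/2}$ for all $i\le j\le k$. Since $\lambda_k^{1/2}|a_k|\le(Ha\cdot a)^{1/2}$, we get, for $\delta$ small,
\[
|C(a)|\le{\rm const}\,\delta\,|a|^2(Ha\cdot a)^{1/2}\le\tfrac12Ha\cdot a+\tfrac12|a|^4 .
\]
Thus $f\ge0$ everywhere. On bounded sets, $w$ is bounded below by a positive random variable. Hence $q(H)\ge c\,\Pi(\lambda)$ for all positive definite $H$ near $H_0$. Finitely many such neighborhoods cover $\{0\le H\le LI\}$. With \eqref{Pq} and \eqref{upper}, this proves Theorem~\ref{t1}.

\section{The pdf's of the eigenvalues and of the density}

In this section we replace the bounds by exact asymptotics and prove Theorem~\ref{t2}.

\subsection{Compression along $m$ directions}

Fix an orthonormal frame $O$, and write $a=(y,z)\in\R^m\times\R^{d-m}$ in this frame. Fix positive definite matrices $S$ and $\Lambda$ of sizes $m$ and $d-m$. We set
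\[
H_\varepsilon=\varepsilon S\oplus\Lambda,\qquad C=\sqrt\varepsilon\,c(y)+C'(y,z),\qquad C'(y,0)=0 .
\]
When $m=d$, the quantities $z$, $\Lambda$ and $C'$ are absent. The cubic form $c$ has $n_m=m(m+1)(m+2)/6$ coefficients, so $dC=\varepsilon^{n_m/2}dc\,dC'$.

Let $H_*=0\oplus\Lambda$ and $f_*=g+h_{H_*}+h_{C'}$. Let $f_4$ be the quartic Taylor term of $f_*$, and let $z\cdot\Gamma(y)$ be the part of $C'$ which is linear in $z$. Minimizing over $z$ leads to the quartic form $K$ and the convex set $\mathcal C$ given by
\begin{align*}
K(y)&=f_4(y,0)-\tfrac12\Gamma(y)\cdot\Lambda^{-1}\Gamma(y),\\
\mathcal C&=\{c:\ R_c(y)\equiv\tfrac12Sy\cdot y+c(y)+K(y)\ge0\ \text{ for all } y\}.
\end{align*}

\begin{lemma}
\label{l:soft}
As $\varepsilon\to0$, the quantity $\varepsilon^{-n_m/2}q(H_\varepsilon)$ converges to
\begin{equation}
Q_m(S,\Lambda,O)=\la\int w(H_*,C')\,\un\{f_*\ge0\}\,{\rm Vol}(\mathcal C)\,dC'\ra\in(0,\infty).
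\label{Qm}
\end{equation}
\end{lemma}

\begin{proof}
Write $f_\varepsilon=g+h_{H_\varepsilon}+h_C$. By \eqref{Ce}, the condition $f_\varepsilon\ge0$ confines $(c,C')$ to a ball of radius ${\rm const}\,(1+\|g\|)$, uniformly in $\varepsilon\le1$. The density $w$ is bounded and continuous. By dominated convergence, it suffices to show that
\begin{equation}
\un\{f_\varepsilon\ge0\}\to\un\{f_*\ge0\}\,\un\{c\in\mathcal C\}
\label{indic}
\end{equation}
for almost all $(g,C',c)$. The limit \eqref{Qm} is then positive and finite by Theorem~\ref{t1}.

Let $\omega(a)$ equal $|y|^4+|z|^2$ on the unit ball and $|a|^2$ outside it. Consider the closed subspace of $\mathcal E$ on which the Hessian involves only $z$ and the cubic term vanishes for $z=0$. On it we have $|u|\le{\rm const}\,\|u\|\,\omega$. So $\M(u)=\inf_{a\neq0}u/\omega$ is concave and continuous there. Give $C'$ an independent standard Gaussian law. Lemmas~\ref{l:supp} and \ref{l:atom}, applied conditionally on $\zeta$, show that $\M(f_*)\ne0$ for almost all $(g,C')$.

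If $\M(f_*)<0$, then $f_*$ is negative at some point. So is $f_\varepsilon$ for small $\varepsilon$, and \eqref{indic} holds.

Assume now that $\M(f_*)>0$. Define
\begin{align*}
F_\varepsilon&=\tfrac12\varepsilon Sy\cdot y+\sqrt\varepsilon\,c(y)+f_4(y,0)+z\cdot\Gamma(y)+\tfrac12\Lambda z\cdot z\\
&=\varepsilon^2R_c(y/\sqrt\varepsilon)+\tfrac12\big|\Lambda^{1/2}\big(z+\Lambda^{-1}\Gamma(y)\big)\big|^2 .
\end{align*}
The terms of $f_*$ omitted here are $O(|a||z|^2)+O(|a|^3|z|)+o(|a|^4)$. Hence, as $a\to0$,
\begin{equation}
f_\varepsilon-F_\varepsilon=o(\omega)+O(\sqrt\varepsilon\,|a|^4),
\label{rem}
\end{equation}
with $o(\omega)$ independent of $\varepsilon$. Setting $\varepsilon=0$ and $z=-\Lambda^{-1}\Gamma(y)$, and letting $y\to0$, gives $K(y)\ge\M(f_*)|y|^4$. The boundary of the convex set $\mathcal C$ is null, so two cases remain.

If $c\notin\mathcal C$, pick $y_0$ with $R_c(y_0)<0$. At $y=\sqrt\varepsilon\,y_0$ and $z=-\Lambda^{-1}\Gamma(y)$, we have $f_\varepsilon=\varepsilon^2R_c(y_0)+o(\varepsilon^2)<0$.

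If $c$ is interior to $\mathcal C$, then $(1+\delta)c\in\mathcal C$ for some $\delta>0$. It follows that $R_c\ge\frac{\delta}{1+\delta}K$. Thus $F_\varepsilon\ge\delta'\omega$ near the origin, with $\delta'>0$ independent of $\varepsilon$. By \eqref{rem}, $f_\varepsilon\ge0$ on a fixed small ball when $\varepsilon$ is small. Outside that ball, $f_*/|a|^2$ is bounded below by a positive constant, while $(f_\varepsilon-f_*)/|a|^2=O(\sqrt\varepsilon)$. So $f_\varepsilon\ge0$ everywhere for small $\varepsilon$, and \eqref{indic} follows.
\end{proof}

\subsection{The hierarchy of exponents}

Write $dH=\Delta(\lambda)\,d\lambda\,dO$, where $\Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i)$ and $dO$ is a suitably normalized Haar measure. To obtain the pdf $\pi_m$ of $\lambda_m$ at $\varepsilon$, we put $\lambda_k=\varepsilon s_k$ for $k\le m$, with $0<s_1<\dots<s_m=1$. We take $S={\rm diag}(s_k)$ and $\Lambda={\rm diag}(\lambda_{m+1},\dots,\lambda_d)$. The powers of $\varepsilon$ are
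\[
\underbrace{m-1}_{d\lambda_1\cdots d\lambda_{m-1}}+\underbrace{m}_{\det H}+\underbrace{m(m-1)/2}_{\Delta}+\underbrace{n_m/2}_{\text{regularity}}=\alpha_m-1 .
\]
Once this power is divided out, \eqref{upper} bounds the integrand by a rapidly decreasing function of $\Lambda$, uniformly in $s$, $O$ and $\varepsilon$. Lemma~\ref{l:soft} and dominated convergence give $\pi_m(\varepsilon)\simeq A_m\varepsilon^{\alpha_m-1}$, where
\begin{equation}
A_m=\int\Delta(s)\det S\;\Delta(\Lambda)(\det\Lambda)^{m+1}\,Q_m(S,\Lambda,O)\,ds_1\cdots ds_{m-1}\,d\Lambda\,dO .
\label{Am}
\end{equation}
Here $\Lambda$ runs over ordered positive eigenvalues. Since $p_m(\xi)=t\varepsilon^2\pi_m(\varepsilon)$ with $\varepsilon=1/(1-t\xi)$, we obtain \eqref{hier}.

As a check, take $m=d=1$ and let $u_0$ be the initial velocity. Then $H=1+tu_0'$, $C=tu_0''/6$, the coefficient of $K$ is $tu_0'''/24$, and ${\rm Vol}(\mathcal C)=(tu_0'''/3)^{1/2}$. Formula \eqref{hier} becomes $2\sqrt3\,t^{-4}D(t)|\xi|^{-7/2}$. Here $D(t)$ is the integral of $(u_0''')^{1/2}$ against the joint density of $(u_0',u_0'',u_0''')$ at $u_0'=-1/t$, $u_0''=0$, restricted to regular points. This is the prefactor of Ref.~\cite{bf00}.

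\subsection{The density}

Let $\Lambda={\rm diag}(\lambda_2,\dots,\lambda_d)$. The pdf of $J=\det H$ is
\[
\pi(J)=J\int\frac{\Delta(\lambda)\,q(H)}{\det\Lambda}\,\un\{\lambda_1<\lambda_2\}\,d\Lambda\,dO,\qquad\lambda_1=\frac J{\det\Lambda}.
\]
We have $\Delta(\lambda)\le\Delta(\Lambda)\det\Lambda$. So by \eqref{upper}, the integrand divided by $J^{1/2}$ is at most
\[
C_p(1+\lambda_d)^{-p}\Delta(\Lambda)\prod_{k\ge2}\lambda_k^{k(k+1)/4-1/2},
\]
which is integrable. Lemma~\ref{l:soft} with $m=1$ gives $\pi(J)\simeq AJ^{3/2}$, where
\begin{equation}
A=\int\Delta(\Lambda)(\det\Lambda)^{-1/2}\,Q_1(1,\Lambda,O)\,d\Lambda\,dO .
\label{A}
\end{equation}
Since $p(\rho)=\rho^{-2}\pi(1/\rho)$, the proof of Theorem~\ref{t2} is complete.

\section{Quintic preshocks and the logarithmic correction}
\label{s:log}

We turn to Theorem~\ref{t3}. A heuristic count shows where the logarithm comes from. Near a quintic-root preshock, $f$ behaves like $a^6$. At curvature $\lambda$, regularity then allows coefficients of $a^3$, $a^4$ and $a^5$ of sizes $\lambda^{3/4}$, $\lambda^{1/2}$ and $\lambda^{1/4}$. Their product $\lambda^{3/2}$ has the same order as the first ordinary correction to $q\simeq A\lambda^{1/2}$. We shall prove that every intermediate scale contributes the same amount at this order.

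\subsection{Reduction to a deterministic problem}

Choose a Schwartz function $\chi>0$ with $\chi(0)=1$, whose Fourier transform is supported in an interval where $\mu$ dominates a multiple of Lebesgue measure. One can take a multiple of $|\phi|^2*e^{-a^2}$, with $\phi$ a nonzero Schwartz function of small bandwidth. The functions $h_j=a^{j+2}\chi$, $0\le j\le3$, belong to $\mathcal H$.

We apply Lemma~\ref{l:cond} with these $h_j$, taking for $b_j$ the Taylor coefficient of $a^{j+2}$ in $f/\chi$. From now on $g$ and $w$ refer to this decomposition. Then $g=O(a^6)$, and
\[
\frac{f(a)}{a^2\chi(a)}=b_0+b_1a+a^2\big[b_2+b_3a+W(a)\big],\qquad W=\frac g{a^4\chi}.
\]
The curvature is $\lambda=2b_0$. Hence $q(\lambda)=\frac12\la I(\eta)\ra$, with $\eta=(\lambda/2)^{1/2}$ and
\[
I(\eta)=\int w(\eta^2,b_1,b_2,b_3)\,\un\big\{\eta^2+b_1a+a^2[b_2+b_3a+W(a)]\ge0\ \ \forall a\big\}\,db_1db_2db_3 .
\]

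\begin{lemma}
\label{l:log}
Let $M\ge2$. Let $W$ be continuous on $\R$, with $W(a)/a^2\to+\infty$ as $|a|\to\infty$. Assume that $W\in C^2[-1,1]$, with $W(0)=W'(0)=0$ and $|W''|\le2M$ on $[-1,1]$. Put $\kappa=W''(0)/2$. Let $w$ be supported in the ball of radius $M$, with $C^2$ norm at most one.

Then there is a number $I_0$ such that, for $0<\eta<1/2$,
\[
\mathcal R(\eta)=\frac{I(\eta)-I_0\eta}{\eta^3\ln(1/\eta)}
\]
is bounded by $CM^p$, with absolute constants $C$ and $p$. The same bound holds for $I_0$. As $\eta\to0$, $\mathcal R$ tends to zero if $W$ takes a negative value, and to $\frac{32}3\kappa^{3/2}w(0)$ if $\inf W/a^2>0$.
\end{lemma}

We first deduce Theorem~\ref{t3}. The function $W=g/(a^4\chi)$ meets the assumptions with $M={\rm const}\,(1+\|g\|)$, by Taylor's formula and because $g/a^2\to1/2$ at infinity. Moreover $\kappa=g^{(6)}(0)/720$.

A smooth partition of unity splits the Gaussian density $w$ into pieces $w_j$, $j\ge1$, supported in balls of radius $j+1$. Their $C^2$ norms are at most ${\rm const}\,(1+|\beta|)^pj^{-p}$ for any $p$. We apply the lemma to each piece, with $M+j$ in place of $M$. Dominated convergence allows us to sum over $j$ and to average.

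By Lemmas~\ref{l:supp} and \ref{l:atom}, the quantity $\M(g)=\inf g/\min(a^6,a^2)$ is almost surely nonzero, and it is positive with positive probability. If it is negative, $W$ takes a negative value. If it is positive, $\inf W/a^2>0$. Therefore
\[
q(\lambda)=A\lambda^{1/2}+\big(B+o(1)\big)\lambda^{3/2}\ln(1/\lambda),
\]
where $A$ is necessarily the constant of Theorem~\ref{t2}, and
\begin{equation}
B=\frac{2\sqrt2}3\la w(0)\,\kappa^{3/2}\,\un\{g\ge0\}\ra\in(0,\infty).
\label{B}
\end{equation}
The relations $p(\rho)=\rho^{-3}q(1/\rho)$ and $\rho=1-t\xi$ now give Theorem~\ref{t3}. The next two subsections prove the lemma.

\subsection{The contribution of one scale}

In this subsection, the constants in $O(\cdot)$ are at most of the form $CM^p$. Put $b_1=-2\eta\sigma$, $b_3=\theta$ and $U(a)=\theta a+W(a)$. The constraint in $I(\eta)$ reads $b_2\ge T_\eta$, where
\[
T_\eta(\sigma,\theta)=\sup_{a\ne0}\big[\sigma^2-(\sigma-\eta/a)^2-U(a)\big].
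\]
We also define $T_0=\max(\sigma^2,\max(-U))$ and $\Psi(b_0,b_1,T,\theta)=\int_T^\infty w\,db_2$. Then
\[
I(\eta)=2\eta\iint\Psi(\eta^2,-2\eta\sigma,T_\eta,\theta)\,d\sigma\,d\theta,\qquad I_0\equiv2\iint\Psi(0,0,T_0,\theta)\,d\sigma\,d\theta .
\]
Both $I$ and $I_0$ are $O(1)$. We may therefore assume that $\eta$ is below any fixed negative power of $M$, times a small constant. Taking $a=\pm\eta$ shows that $T_\eta\ge2|\sigma|-3$. So both integrals are confined to the square $|\sigma|,|\theta|\le2M$.

We divide this square into the shells
\[
\Omega_r=\{r/2<\max(|\sigma|,|\theta|)\le r\},\qquad r=2M,\ M,\ M/2,\dots
\]
We continue as long as $r^2\ge M_1\eta$, where $M_1$ is a large constant times a large power of $M$. What remains is a core of area $O(\eta)$.

In the core, $\sigma$ and $\theta$ are $O(\sqrt\eta)$. For $|a|\le\sqrt\eta$ we have $U=O(\eta)$, and the bracket in $T_\eta$ is at most $O(\eta)$. For $|a|\ge\sqrt\eta$ the bracket is $-U+O(\eta)$. Hence $T_\eta-T_0=O(\eta)$ in the core.

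In $\Omega_r$, put $\tau=r^2/(16M)$ and $\ell=r/(10^4M)$. Evaluating $U$ at $-\theta/(2M)$ shows that $\max(-U)\ge\theta^2/(4M)$, so that $T_0\ge\tau$. On the other hand, $|U|\le\tau/200$ for $|a|\le2\ell$. Define
\[
F(u,\theta)=\max_{|a|\ge\ell}\,[\,u/a-U(a)\,].
\]
Then $T_0=\max(\sigma^2,F(0,\theta))$. We split the supremum in $T_\eta$ into a far part, $|a|\ge\ell$, and a near part, $|a|\le\ell$. The far part is
\begin{equation}
F(2\sigma\eta,\theta)+O(\eta^2/r^2)=F(0,\theta)+O(\eta).
\label{far}
\end{equation}

If $\sigma^2<\tau/4$, the near part is below $\tau/2$, and the far part is the larger one. If $\sigma^2\ge\tau/4$, write $\eta/a=\sigma+e$. Values $|e|\ge|\sigma|/2$ have $e^2\ge\tau/16$ and cannot compete with $e=0$. For $|e|\le|\sigma|/2$ we have $|a|\le\ell$, and the $e$-derivative of $U(\eta/(\sigma+e))$ is $O(\eta/r)$. The near part is therefore
\begin{equation}
\sigma^2-\min_{|e|\le|\sigma|/2}\Big[e^2+U\Big(\frac\eta{\sigma+e}\Big)\Big]=\sigma^2-\frac{\theta\eta}\sigma+O(\eta^2/r^2),
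\label{near}
\end{equation}
and the minimum is reached at $e=O(\eta/r)$.

Thus $T_\eta-T_0=O(\eta)$ on the whole square. We Taylor expand $\Psi$ around $(0,0,T_0,\theta)$. Since $T_0$ is even in $\sigma$, the odd terms integrate to zero, and
\begin{equation}
\frac{I(\eta)-I_0\eta}{2\eta}=-\iint w(0,0,T_0,\theta)\,D\,d\sigma\,d\theta+O(\eta^2).
\label{Dint}
\end{equation}
Here $D$ is the part of $T_\eta-T_0$ which is even in $\sigma$. The core contributes $O(\eta^2)$. We claim that
\begin{equation}
\iint_{\Omega_r}|D|\,d\sigma\,d\theta=O(\eta^2).
\label{shell}
\end{equation}
There are $O(\ln(1/\eta))$ shells, so this will give the bound on $\mathcal R$.

By \eqref{far} and \eqref{near}, the sign of $\sigma^2-F(0,\theta)$ decides which part is larger, except in a strip where this difference is $O(\eta)$. In the strip $\sigma^2\ge\tau/2$, so its area is $O(\eta)$. As $D=O(\eta)$, the strip contributes $O(\eta^2)$. On the side where the near part is larger, $D=O(\eta^2/r^2)$, which again contributes $O(\eta^2)$. On the other side, with $u=2|\sigma|\eta$,
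\[
2D=F(u,\theta)+F(-u,\theta)-2F(0,\theta)+O(\eta^2/r^2).
\]

This second difference is nonnegative, by convexity in $u$. It can be of order $\eta$ when two distant maximizers compete, and we control it by integrating over $\theta$. Let $a_\pm$ be maximizers for $F(\pm u,\theta)$, and let $a(\theta)$ be a maximizer for $F(0,\theta)$. The second difference is at most $u\,|1/a_+-1/a_-|$.

Put $h=2u/\ell^2$. Adding the two inequalities which express the optimality of $a_\pm$ and of $a'=a(\theta+h)$ gives
\[
h(a_\pm-a')\ge-u\,|1/a_\pm-1/a'|\ge-\tfrac12h\,|a_\pm-a'| .
\]
Hence $a_\pm\ge a(\theta+h)$. In the same way $a_\pm\le a(\theta-h)$, and $a(\cdot)$ is nonincreasing. Let $\gamma(a)=\int_0^a\min(\ell^{-2},s^{-2})\,ds$, which increases from $-2/\ell$ to $2/\ell$. We obtain
\[
|1/a_+-1/a_-|\le|\gamma(a_+)-\gamma(a_-)|\le\gamma(a(\theta-h))-\gamma(a(\theta+h)).
\]
The integral of the last expression over $\theta\in\R$ is at most $8h/\ell$. Therefore
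\begin{equation}
\int\big[F(u,\theta)+F(-u,\theta)-2F(0,\theta)\big]\,d\theta\le16u^2/\ell^3 .
\label{ties}
\end{equation}
The right-hand side is $O(\eta^2/r)$. Integration over $|\sigma|\le r$ completes the proof of \eqref{shell}.

\subsection{The coefficient of the logarithm}

We now fix $W$ and $w$, and allow constants to depend on them.

Suppose first that $W$ takes a negative value. Then $\max(-U)$ is bounded below by a positive constant for small $\theta$. So there are fixed $r_0,\ell>0$ such that the far part is the larger one on the whole square $|\sigma|,|\theta|\le r_0$, for all small $\eta$. By \eqref{ties} with this fixed $\ell$, that square contributes $O(\eta^2)$ to \eqref{Dint}. The finitely many remaining shells do the same. Hence $\mathcal R\to0$.

Suppose next that $\inf W/a^2>0$, so that $\kappa>0$. Consider shells with $r\to0$ and $\eta/r^2\to0$. The far maximizers are then $O(r)$, and in that range $U''=2\kappa+o(1)$. Thus $-U$ has its maximum at $a_*=-\theta/(2\kappa)+o(r)$, with
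\[
-U(a_*)=\theta^2/(4\kappa)+o(r^2).
\]
Also $w(0,0,T_0,\theta)\to w(0)$.

In the strip and on its near side, one more order in \eqref{near} gives for the near part
\begin{equation}
\sigma^2-\frac{\theta\eta}\sigma+\eta^2\Big(\frac{\theta^2}{4\sigma^4}-\frac\kappa{\sigma^2}\Big)+o(\eta^2/r^2).
\label{near2}
\end{equation}
In the strip and on its far side, $-U(a_*)\ge\tau/2$, and so $|a_*|>2\ell$. The perturbation $2\sigma\eta/a-\eta^2/a^2$ has slope $O(\eta/r)$ and curvature $o(1)$ on $|a|\ge\ell$. It moves the maximizer by $O(\eta/r)$, and the far part is
\begin{equation}
-U(a_*)+\frac{2\sigma\eta}{a_*}+\eta^2\Big(\frac{\sigma^2}{\kappa a_*^4}-\frac1{a_*^2}\Big)+o(\eta^2/r^2).
\label{far2}
\end{equation}

In the strip, $\theta^2=4\kappa\sigma^2(1+o(1))$. The first-order terms in \eqref{near2} and \eqref{far2} then agree up to $o(\eta)$, and they are odd in $\sigma$. So $D=o(\eta)$ there, and the strip contributes $o(\eta^2)$.

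Off the strip $D=O(\eta^2/r^2)$. Except on a set of area $o(r^2)$, we have $D/\eta^2=D_0+o(r^{-2})$, where
\[
D_0=\begin{cases}\theta^2/(4\sigma^4)-\kappa/\sigma^2,&|\theta|<2\sqrt\kappa\,|\sigma|,\\[1mm]
16\kappa^3\sigma^2/\theta^4-4\kappa^2/\theta^2,&|\theta|>2\sqrt\kappa\,|\sigma| .\end{cases}
\]
Integrating the first expression over $\theta$ gives $-\frac83\kappa^{3/2}/|\sigma|$. Integrating the second over $\sigma$ gives $-\frac83\kappa^{3/2}/|\theta|$. Since $D_0$ is homogeneous of degree $-2$, its integral over a dyadic shell does not depend on the shape of the shell. Counting both signs of $\sigma$ and of $\theta$, we find
\[
\eta^{-2}\iint_{\Omega_r}w(0,0,T_0,\theta)\,D\,d\sigma\,d\theta\ \to\ -\tfrac{32}3\kappa^{3/2}w(0)\ln2 .
\]

The number of shells is $\simeq\ln(1/\eta)/(2\ln2)$. For any $\delta>0$, only a bounded number of them have $r>\delta$ or $\eta/r^2>\delta$, and these contribute $O(\eta^2)$ by \eqref{shell}. Inserting this in \eqref{Dint} gives $\mathcal R\to\frac{32}3\kappa^{3/2}w(0)$. This proves Lemma~\ref{l:log} and Theorem~\ref{t3}.

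\section{Concluding remarks}

The exponents $\alpha_m$ depend neither on the dimension nor on the time. Within the class of Section~\ref{s:results}, they do not depend on the initial statistics either. Absorption by distant shocks enters only the prefactors, through the condition $f_*\ge0$ in \eqref{Qm}.

By \eqref{max}, $H/t$ is also the Hessian at the ground state of a particle in a random potential and a harmonic well. In that language, Theorem~\ref{t2} says that the $m$-th lowest vibration frequency $\omega$ has a pdf proportional to $\omega^{2\alpha_m-1}$ as $\omega\to0$. The $\omega^4$ law of Refs.~\cite{ikp87,gc03} is thus followed by $\omega^{13}$ and $\omega^{27}$.

Two questions are not settled here. We have not determined the second term of the density pdf for $d\ge2$, where points with two soft directions must also be taken into account. Nor have we treated forced burgulence, since our bounds use moments of the fourth derivatives of the initial potential, which are not available once shocks are present.

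\begin{thebibliography}{99}
\bibitem{gs84} S.N.~Gurbatov and A.I.~Saichev, {\it Probability distribution and spectra of potential hydrodynamic turbulence}, Radiophys.\ Quant.\ Electr.\ {\bf 27} (1984), 303--313.
\bibitem{ekms97} W.~E, K.~Khanin, A.~Mazel and Ya.~Sinai, {\it Probability distribution functions for the random forced Burgers equation}, Phys.\ Rev.\ Lett.\ {\bf 78} (1997), 1904--1907.
\bibitem{eve00} W.~E and E.~Vanden~Eijnden, {\it Statistical theory for the stochastic Burgers equation in the inviscid limit}, Comm.\ Pure Appl.\ Math.\ {\bf 53} (2000), 852--901.
\bibitem{b01} J.~Bec, {\it Universality of velocity gradients in forced Burgers turbulence}, Phys.\ Rev.\ Lett.\ {\bf 87} (2001), 104501.
\bibitem{bf00} J.~Bec and U.~Frisch, {\it Pdf's of derivatives and increments for decaying Burgers turbulence}, Phys.\ Rev.\ E {\bf 61} (2000), 1395--1402.
\bibitem{fbv01} U.~Frisch, J.~Bec and B.~Villone, {\it Singularities and the distribution of density in the Burgers/adhesion model}, Physica D {\bf 152--153} (2001), 620--635.
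\bibitem{fb01} U.~Frisch and J.~Bec, {\it Burgulence}, in Les Houches 2000: New Trends in Turbulence, Springer EDP-Sciences, 2001; nlin/0012033.
\bibitem{bk07} J.~Bec and K.~Khanin, {\it Burgers turbulence}, Phys.\ Rep.\ {\bf 447} (2007), 1--66.
\bibitem{b77} M.V.~Berry, {\it Focusing and twinkling: critical exponents from catastrophes in non-Gaussian random short waves}, J.\ Phys.\ A {\bf 10} (1977), 2061--2081.
\bibitem{ikp87} M.A.~Il'in, V.G.~Karpov and D.A.~Parshin, {\it Parameters of soft atomic potentials in glasses}, Sov.\ Phys.\ JETP {\bf 65} (1987), 165.
\bibitem{gc03} V.~Gurarie and J.T.~Chalker, {\it Bosonic excitations in random media}, Phys.\ Rev.\ B {\bf 68} (2003), 134207.
\bibitem{fld18} Y.V.~Fyodorov and P.~Le~Doussal, {\it Hessian spectrum at the global minimum of high-dimensional random landscapes}, J.\ Phys.\ A {\bf 51} (2018), 474002.
\bibitem{d70} A.G.~Doroshkevich, {\it Spatial structure of perturbations and origin of galactic rotation in fluctuation theory}, Astrophysics {\bf 6} (1970), 320--330.
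\bibitem{kbgn94} L.~Kofman, E.~Bertschinger, J.~Gelb and A.~Nusser, {\it Evolution of one-point distributions from Gaussian initial fluctuations}, Astrophys.\ J.\ {\bf 420} (1994), 44--57.
\bibitem{h50} E.~Hopf, {\it The partial differential equation $u_t+uu_x=\mu u_{xx}$}, Comm.\ Pure Appl.\ Math.\ {\bf 3} (1950), 201--230.
\bibitem{b98} V.I.~Bogachev, {\it Gaussian Measures}, American Mathematical Society, Providence, 1998.
\bibitem{t75} B.S.~Tsirelson, {\it The density of the distribution of the maximum of a Gaussian process}, Theory Probab.\ Appl.\ {\bf 20} (1975), 847--856.
\end{thebibliography}
\end{document}
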